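\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\imag}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title[Convex polygons and entire graphs of mixed type]
{Convex polygons and zero mean curvature entire graphs of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada showed that
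certain maximal surfaces in Lorentz-Minkowski $3$-space, called
Kobayashi surfaces, extend to zero mean curvature entire graphs of
mixed type. We give a short proof of their theorem, in which one
convexity property of the residues replaces the computation of
Jacobians and the perturbation argument. The same proof gives a
necessary and sufficient condition for a Kobayashi surface with
distinct angular data to extend to an entire graph over the $xy$-plane.
\end{abstract}
\maketitle

\section*{Introduction}

Kobayashi \cite{K} found the two zero mean curvature entire graphs
$$
t=x\tanh y,\qquad t=\log(\cosh x/\cosh y)
$$
in Lorentz-Minkowski $3$-space $(\R^3_1;t,x,y)$. Both are of
{\it mixed type}, that is, they have space-like and time-like points.
By Calabi's theorem \cite{C}, an everywhere space-like example would
have to be a plane.

Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{FKKRUY}
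obtained many more examples from a class of maximal surfaces which they
named after Kobayashi. A Kobayashi surface of order $n$ is determined by
$2n$ ends $e^{\imag\alpha_j}$ on the unit circle and by its Gauss map
$g$, a Blaschke product of degree $n-1$. Their main result
\cite[Theorems 4.5 and 4.6]{FKKRUY} states that, for distinct ends, the
analytic extension of the surface is an entire graph of mixed type in
each of the following cases:
\begin{enumerate}
\item[(A)] $g=z^{n-1}$, and $\alpha_{j+1}-\alpha_j\le \pi/(n-1)$ for all $j$;
\item[(B)] $\alpha_{j+1}-\alpha_j<\pi/(n-1)$ for all $j$, and the zeros
of $g$ are sufficiently close to $0$.
\end{enumerate}
This yields a $(4n-7)$-parameter family of such graphs, up to congruence
and homothety. In their proof, the extension is constructed by means of
self-reciprocal polynomials. In case (A), the Jacobian of its projection
to the $xy$-plane is expressed by a Chebyshev polynomial, and properness
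is checked in three cases. Case (B) is then obtained by perturbation.
(For an example outside the class of Kobayashi surfaces, see \cite{KU}.)

Here we prove (A) and (B) together. We show in Theorem~\ref{thm:main}
that, for distinct ends and any $g$, the extension is a smooth entire
graph over the $xy$-plane if and only if
\begin{quote}
{\it the argument of $g$ increases by at most $\pi$ from each end to the next.}
\end{quote}
The reason is as follows. In homogeneous coordinates, the projection of
the extension is $\frac12\sum v_j\log \ell_j$, where the $\ell_j$ are
linear forms and $v_j\in\R^2$ is the horizontal part of the residue at
the $j$-th end. The condition says that the $v_j$ are the successive
edges of a convex polygon. For a vector $\xi\neq0$, the numbers
$\xi\cdot v_j$ therefore change sign only twice, and a chord of the unit
circle supplies a direction in which no term of
$\sum (\xi\cdot v_j)\log\ell_j$ decreases. So the projection has no
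critical points. Its properness comes from the same polygon.

Several ingredients are known. The logarithmic formula, the alternation
of the residues in case (A), and the plan of showing that the projection
is a proper local diffeomorphism are in \cite{FKKRUY}. Testing a map
against linear functions and counting sign changes is the idea of
Kneser's proof of the Rad\'o-Kneser-Choquet theorem
(cf.\ \cite[Chapter 3]{D}). The link between polygons and Blaschke
products is familiar for harmonic maps (cf.\ \cite{S} and
\cite[Chapter 7]{D}), and Akamine and Fujino \cite{AF} related such maps
to maximal surfaces with folds. Similar sums of logarithms on polytopes
occur in Bernig \cite{B}, and sign criteria for injectivity in
\cite{CGS}. The step that is new here is the use of convexity on the
whole extension, including its time-like part.

The proof uses no result of \cite{FKKRUY}. The appendix, which is not
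needed for it, gives a short proof of the characterization of Kobayashi
surfaces in \cite[Theorem~2.1]{FKKRUY}.

\section{Preliminaries}

The signature of $\R^3_1$ is $(-++)$. We identify the $xy$-plane with
$\C$, and write $\xi\cdot v$ for its Euclidean inner product. The graph
$t=\lambda(x,y)$ has {\it zero mean curvature} if
\begin{equation}\label{eq:zmc}
(1-\lambda_y^2)\lambda_{xx}+2\lambda_x\lambda_y\lambda_{xy}
+(1-\lambda_x^2)\lambda_{yy}=0 .
\end{equation}
For a meromorphic function $g$ and a meromorphic $1$-form $\omega$, we set
\begin{equation}\label{eq:W}
f:=\Re\int\Phi,\qquad \Phi:=(-2g,\,1+g^2,\,\imag(1-g^2))\,\omega .
\end{equation}
Where $|g|<1$ and $\omega$ has no zeros or poles, $f$ is a conformal
space-like immersion of zero mean curvature (cf.\ \cite{K,UY}). Its
normal direction is $(1+|g|^2,-2\Re g,-2\Im g)$.

\begin{definition}[\cite{FKKRUY}]
Let $n\ge2$, let $0=\alpha_0\le\dots\le\alpha_{2n-1}<2\pi$, and let
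$b_1,\dots,b_{n-1}$ be points of $D:=\{|z|<1\}$. The map $f$ given by
\eqref{eq:W} and
\begin{equation}\label{eq:data}
g=\prod_{k=1}^{n-1}\frac{z-b_k}{1-\overline{b_k}z},\qquad
\omega=\frac{\imag\prod_{k=1}^{n-1}(1-\overline{b_k}z)^2}
{\prod_{j=0}^{2n-1}(e^{-\imag\alpha_j/2}z-e^{\imag\alpha_j/2})}\,dz
\end{equation}
is a {\it Kobayashi surface} of order $n$, with {\it angular data}
$(\alpha_j)$ and {\it ends} $e^{\imag\alpha_j}$.
\end{definition}

We normalize $f(0)=0$, and set $\alpha_{j+2n}:=\alpha_j+2\pi$ for
$j\in\Z$. Sums over $j$ run over one period. Write
$g(e^{\imag s})=e^{\imag\tau(s)}$ with $\tau:\R\to\R$ smooth. Then
\begin{equation}\label{eq:tau}
\tau'(s)=\sum_{k=1}^{n-1}\frac{1-|b_k|^2}{|e^{\imag s}-b_k|^2}>0,
\qquad \tau(s+2\pi)=\tau(s)+2\pi(n-1).
\end{equation}
For $z=e^{\imag s}$, we have $dz=\imag z\,ds$ and
$$
(z-b)(1-\bar bz)=z|z-b|^2,\qquad
e^{-\imag\alpha/2}z-e^{\imag\alpha/2}
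=2\imag e^{\imag s/2}\sin\frac{s-\alpha}2 .
$$
Hence, along the unit circle,
\begin{equation}\label{eq:circle}
2g\omega=h(s)\,ds,\qquad \Phi=h(s)\nu(s)\,ds,
\end{equation}
where
$$
h(s):=\frac{-2\prod_{k=1}^{n-1}|e^{\imag s}-b_k|^2}
{(-4)^n\prod_{j=0}^{2n-1}\sin\frac{s-\alpha_j}2},\qquad
\nu(s):=(-1,\cos\tau(s),\sin\tau(s)).
$$
Note that $h$ is real and has no zeros, and that $\nu$ is a null vector.

{\it Except in the appendix, we assume that the $\alpha_j$ are distinct},
as in (A) and (B).

\begin{lemma}\label{lem:res}
There are real numbers $a_j$ with $a_ja_{j+1}<0$ such that the vectors
$B_j:=a_j\nu(\alpha_j)$ satisfy
\begin{equation}\label{eq:log}
\sum_jB_j=0,\qquad f(z)=\sum_jB_j\log|z-e^{\imag\alpha_j}| .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j$ be the residue of $h$ at its simple pole $\alpha_j$. Since $h$
has constant sign on $(\alpha_j,\alpha_{j+1})$, we have $a_ja_{j+1}<0$.
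By \eqref{eq:circle}, the residue of $\Phi$ at $e^{\imag\alpha_j}$ is
the real vector $B_j$. By \eqref{eq:data}, these poles are simple, and
$\Phi$ has no other pole, not even at $\infty$. So $\sum B_j=0$ and
$\Phi=\sum B_j\,dz/(z-e^{\imag\alpha_j})$, which we integrate.
\end{proof}

We shall also use the following standard fact on covering maps.

\begin{fact}[cf.\ \cite{H}]\label{fact:cover}
A proper local diffeomorphism from a connected $2$-manifold to $\R^2$ is
a diffeomorphism.
\end{fact}

\section{Extension to a polygon}

For $X=(X_0,X_1,X_2)\in\R^3$, we set
$$
L_X(s):=X_0-X_1\cos s-X_2\sin s,\qquad \ell_j(X):=L_X(\alpha_j).
$$
On the convex cone $\mathcal C:=\{X\,;\,\ell_j(X)>0\text{ for all }j\}$,
we define
\begin{equation}\label{eq:ext}
\tilde f=(\tilde x_0,\tilde x_1,\tilde x_2):=\frac12\sum_jB_j\log\ell_j .
\end{equation}
Since $\sum B_j=0$, this map is constant on rays. It is thus a real
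analytic map on the set $\Omega$ of rays in $\mathcal C$. We identify
$\Omega$ with the section $\mathcal C\cap\{\sum\ell_j=1\}$. This is an
open convex polygon, and it is bounded because the $\ell_j$ span the
dual space of $\R^3$.

We use two kinds of vectors, namely
\begin{align*}
\iota(z)&:=(1+|z|^2,\,2\Re z,\,2\Im z),\\
\kappa(s_1,s_2)&:=\Bigl(\cos\frac{s_2-s_1}2,\,
\cos\frac{s_1+s_2}2,\,\sin\frac{s_1+s_2}2\Bigr).
\end{align*}
They satisfy
\begin{equation}\label{eq:L}
L_{\iota(z)}(s)=|z-e^{\imag s}|^2,\qquad
L_{\kappa(s_1,s_2)}(s)=2\sin\frac{s-s_1}2\,\sin\frac{s-s_2}2 .
\end{equation}
For $0\le s_2-s_1<2\pi$, the latter function is negative on $(s_1,s_2)$
and positive on $(s_2,s_1+2\pi)$.

By \eqref{eq:log} and \eqref{eq:L}, we have $\tilde f\circ\iota=f$. Since
$z\mapsto 2z/(1+|z|^2)$ is an analytic diffeomorphism of $D$, the map
$\iota$ identifies $D$ with the open subset of $\Omega$ where
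$X_0>(X_1^2+X_2^2)^{1/2}$. So $\tilde f$ is the {\it analytic extension}
of $f|_D$ to $\Omega$. The domain is the same as in \cite{FKKRUY}: the
points denoted there by $(u,\theta)$ and $p_\infty$ are the rays through
$(u,\cos\theta,\sin\theta)$ and $(1,0,0)$.

The rest of the closed polygon is described as follows.

\begin{lemma}\label{lem:rest}
Each $X\in\overline\Omega\setminus\iota(D)$ is a positive multiple of
$\kappa(s_1,s_2)$, where $\alpha_j\le s_1\le s_2\le\alpha_{j+1}$ for
some $j$. In particular, no forms other than $\ell_j$ and $\ell_{j+1}$
can vanish at $X$.
\end{lemma}

\begin{proof}
Write $L_X(s)=X_0-\rho\cos(s-\theta)$ with $\rho\ge0$. We have
$X_0\le\rho$ since $X\notin\iota(D)$, and $X_0>-\rho$ since $L_X$ is
positive at some end. Hence $X_0=\rho\cos\beta$ with $\rho>0$ and
$0\le\beta<\pi$, that is, $X=\rho\,\kappa(\theta-\beta,\theta+\beta)$.
As $L_X<0$ on $(\theta-\beta,\theta+\beta)$, this interval contains none
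of the $\alpha_j$.
\end{proof}

\begin{lemma}\label{lem:null}
If $s_1,s_2\in(\alpha_j,\alpha_{j+1})$, then the image of $d\tilde f$ at
$\kappa(s_1,s_2)$ contains the null vectors $\nu(s_1)$ and $\nu(s_2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, each $\ell_k$ takes the value
$\frac12|e^{\imag s_1}-e^{\imag\alpha_k}|\,|e^{\imag s_2}-e^{\imag\alpha_k}|$
at this point. So \eqref{eq:log} gives the usual midpoint formula for the
extension across a fold (cf.\ \cite{FKKRSUYY}),
$$
\tilde f(\kappa(s_1,s_2))=\frac{f(e^{\imag s_1})+f(e^{\imag s_2})}2 .
$$
By \eqref{eq:circle}, its partial derivatives are $h(s_1)\nu(s_1)/2$ and
$h(s_2)\nu(s_2)/2$.
\end{proof}

\section{Entire graphs}

The projection of $\tilde f$ to the $xy$-plane is
$$
\Pi:=(\tilde x_1,\tilde x_2)=\frac12\sum_jv_j\log\ell_j,\qquad
v_j:=a_je^{\imag\tau(\alpha_j)}.
$$
We consider the condition
\begin{equation}\label{eq:cond}
\delta_j:=\tau(\alpha_{j+1})-\tau(\alpha_j)\le\pi
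\qquad(j=0,\dots,2n-1).
\end{equation}
It makes the $v_j$ the edges of a convex polygon, with interior angles
$\delta_j$. We need this only in the following form.

\begin{lemma}\label{lem:convex}
Suppose that \eqref{eq:cond} holds.
\begin{enumerate}
\item For each $\xi\in\R^2\setminus\{0\}$, the indices $j$ with
$\xi\cdot v_j>0$ form a non-empty proper subset of $\Z/2n\Z$, and they
are cyclically consecutive.
\item For each $j$, there is $\xi$ with $\xi\cdot v_j>0$ and
$\xi\cdot v_{j+1}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\phi_j:=\pi j-\tau(\alpha_j)$. Since the $a_j$ alternate in sign,
$v_j$ is a positive multiple of $a_0e^{-\imag\phi_j}$. By
\eqref{eq:tau} and \eqref{eq:cond},
$$
\phi_{j+1}-\phi_j=\pi-\delta_j\in[0,\pi),\qquad
\phi_{j+2n}=\phi_j+2\pi .
$$
So the direction of $v_j$ turns monotonically once around the circle, in
steps smaller than $\pi$. It therefore visits each open half circle, and
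does so at consecutive indices. Applying this to the half circles
centered at the directions of $\pm\xi$, we get (1). For (2), take the
bisector of $v_j$ and $v_{j+1}$.
\end{proof}

\begin{proposition}\label{prop:diffeo}
If \eqref{eq:cond} holds, then $\Pi:\Omega\to\R^2$ is a diffeomorphism.
\end{proposition}

\begin{proof}
Let $X\in\mathcal C$ and $\xi\ne0$. By Lemma \ref{lem:convex} (1), we
can choose $s_1<s_2<s_1+2\pi$, neither corresponding to an end, such
that the ends with $\xi\cdot v_j>0$ are exactly those on the arc
$(s_1,s_2)$. Set $V:=-\kappa(s_1,s_2)$. By \eqref{eq:L}, $\ell_j(V)$ is
positive for these $j$ and negative for the others. Hence
$$
\xi\cdot d\Pi_X(V)
=\frac12\sum_j\frac{(\xi\cdot v_j)\,\ell_j(V)}{\ell_j(X)}>0,
$$
because no term is negative and at least one is positive. As $\xi$ is
arbitrary, $d\Pi_X:\R^3\to\R^2$ is surjective. Since $\Pi$ is constant
on rays, it is a local diffeomorphism on $\Omega$.

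Next, let $X\in\Omega$ tend to a boundary point of the polygon. By
Lemma~\ref{lem:rest}, there is $j$ such that at least one of
$\log\ell_j$ and $\log\ell_{j+1}$ tends to $-\infty$, while the other
logarithms stay bounded. All the logarithms are negative on $\Omega$.
With $\xi$ as in Lemma \ref{lem:convex} (2), we get
$\xi\cdot\Pi(X)\to-\infty$. Since $\overline\Omega$ is compact, $\Pi$ is
proper, and Fact~\ref{fact:cover} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a Kobayashi surface with distinct angular data.
\begin{enumerate}
\item If \eqref{eq:cond} holds, then $(\tilde x_1,\tilde x_2):\Omega\to\R^2$
is a diffeomorphism, and $\tilde f(\Omega)$ is a real analytic zero mean
curvature entire graph of mixed type. Its space-like part is $f(D)$.
\item If \eqref{eq:cond} fails, then $\tilde f(\Omega)$ does not lie in
the graph of a smooth function $t=\lambda(x,y)$.
\end{enumerate}
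\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:diffeo}, $\tilde f(\Omega)$ is the graph of
the real analytic function $\lambda:=\tilde x_0\circ\Pi^{-1}$ on $\R^2$.
Over the open set $\Pi(\iota(D))$, the graph is the space-like maximal
surface $f(D)$. So \eqref{eq:zmc} holds on this set, and then on $\R^2$
by analyticity. At every other point, the tangent plane contains a null
vector by Lemmas \ref{lem:rest} and \ref{lem:null}, and so it is not
space-like. If $\alpha_j<s_1<s_2<\alpha_{j+1}$, then
$0<\tau(s_2)-\tau(s_1)<\pi$. The null vectors $\nu(s_1)$ and $\nu(s_2)$
are then independent, and the tangent plane at $\kappa(s_1,s_2)$ is
time-like.

(2) If $\delta_j>\pi$, choose $s_1,s_2\in(\alpha_j,\alpha_{j+1})$ with
$\tau(s_2)-\tau(s_1)=\pi$. By Lemma~\ref{lem:null}, the vertical vector
$\nu(s_1)+\nu(s_2)=(-2,0,0)$ is tangent to $\tilde f$, which is
impossible on a smooth graph.
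\end{proof}

We now recover (A) and (B), with an explicit bound in (B).

\begin{corollary}\label{cor:AB}
Let $\Delta:=\max_j(\alpha_{j+1}-\alpha_j)$. The conclusion of Theorem
\ref{thm:main} $(1)$ holds if
$$
\Delta\le\frac{\pi}{n-1}\qquad\text{and}\qquad
|b_k|\le\frac{\pi-(n-1)\Delta}{\pi+(n-1)\Delta}\quad(k=1,\dots,n-1).
$$
In particular, it holds in the cases {\rm (A)} and {\rm (B)}.
\end{corollary}

\begin{proof}
By \eqref{eq:tau}, we have
$\tau'\le\sum_k(1+|b_k|)/(1-|b_k|)\le\pi/\Delta$, and so $\delta_j\le\pi$.
\end{proof}

\begin{corollary}
For each $n\ge2$, these entire graphs contain a $(4n-7)$-parameter
family, up to congruence and homothety. More precisely, the data with
$$
\alpha_1=\pi/n,\qquad \alpha_2=2\pi/n,\qquad b_1=0,\qquad
\delta_j<\pi\quad(j=0,\dots,2n-1)
$$
form a non-empty open set $\mathcal U\subset\R^{4n-7}$, and each class
of graphs under congruence and homothety arises from at most finitely
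many points of $\mathcal U$.
\end{corollary}

\begin{proof}
The free parameters are $\alpha_3,\dots,\alpha_{2n-1}\in\R$ and
$b_2,\dots,b_{n-1}\in D$, and the $\delta_j$ are continuous in them. The
set $\mathcal U$ contains the point $\alpha_j=\pi j/n$, $b_k=0$.

Fix a surface $f$ from $\mathcal U$. Suppose that a similarity $T$ of
$\R^3_1$ carries the graph of another such surface $f^*$ onto that of
$f$. Since $T$ preserves the space-like parts, we have
$T\circ f^*=f\circ\sigma$ for a holomorphic or anti-holomorphic
automorphism $\sigma$ of $D$. By \eqref{eq:log}, the ends are the
boundary points near which the surface is unbounded, so $\sigma$ maps
the ends of $f^*$ onto those of $f$. Three ends of $f^*$ are prescribed.
Hence there are finitely many possibilities for $\sigma$, and each
determines the angular data of $f^*$. Finally, the tangent planes of
$f^*$ at $b_k^*$ and at $b_1^*=0$ are parallel. Thus
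$g(\sigma(b_k^*))=g(\sigma(0))$, which leaves finitely many
possibilities for each $b_k^*$.
\end{proof}

\begin{example}
Let $n=2$, $\alpha_j=\pi j/2$ and $b_1=0$. Then $a_j=(-1)^j/2$, and
$\Omega$ consists of the rays through $(1,p,q)$ with $|p|,|q|<1$. We have
$$
\tilde f=\frac14\left(\log\frac{1-q^2}{1-p^2},\,
\log\frac{1-p}{1+p},\,\log\frac{1+q}{1-q}\right),
$$
which is Kobayashi's graph $2t=\log(\cosh2x/\cosh2y)$.
\end{example}

\begin{example}
Let $n=4$, $\alpha_j=\pi j/4$, $b_1=b_2=0$ and $b_3=b\in(-1,1)$. In
\cite[Remark 4.7]{FKKRUY}, this surface is noted to be an entire graph
for small $|b|$, and to appear self-intersecting for $b=-0.75$.
Integrating \eqref{eq:tau}, we find
$$
\max_j\delta_j=\frac\pi2
+2\arctan\left(\frac{1+|b|}{1-|b|}\tan\frac\pi8\right).
$$
So it gives a smooth entire graph over the $xy$-plane exactly when
$|b|\le\sqrt2-1$.
\end{example}

\appendix
\section{The Weierstrass data of Kobayashi surfaces}

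Here the angular data need not be distinct; formulas \eqref{eq:tau} and
\eqref{eq:circle} remain valid. A single-valued map \eqref{eq:W} is a
{\it weakly complete maxface} if $(1+|g|^2)^2|\omega|^2$ is a complete
Riemannian metric (cf.\ \cite{UY}). Its singular set is $\{|g|=1\}$. A
singular curve consists of {\it folds} if $dg/(g^2\omega)$ is non-zero
and purely imaginary along it. We use the completeness lemma of MacLane
and Voss.

\begin{fact}[{\cite[p.~89]{O}}]\label{fact:complete}
Let $\omega$ be a holomorphic $1$-form without zeros on a punctured
disk. If $\int|\omega|=\infty$ along every path tending to the puncture,
then $\omega$ has a pole there.
\end{fact}

\begin{proposition}[{\cite[Theorem 2.1]{FKKRUY}}]
Let $f$ be a weakly complete maxface on $S^2\setminus\{p_1,\dots,p_N\}$,
where $S^2:=\C\cup\{\infty\}$. Assume that $g$ is meromorphic on $S^2$,
and that $f\circ I=f$ for an anti-holomorphic involution $I$ fixing
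$p_1,\dots,p_N$. Assume also that the singular points of $f$ are exactly
the remaining fixed points of $I$, and that they are folds. Then, up to
a M\"obius change of coordinate, congruence and homothety, $f$ is a
Kobayashi surface with $\{e^{\imag\alpha_j}\}=\{p_1,\dots,p_N\}$.
Conversely, every Kobayashi surface has these properties.
\end{proposition}

\begin{proof}
Since $f$ is harmonic and non-constant, $N\ge1$. So $I$ has a fixed
point, and we may take $I(z)=1/\bar z$ and $p_1=1$. Then $|g|=1$ exactly
on the unit circle, and $g\circ I=1/\bar g$ by reflection. Replacing $z$
by $1/z$ if necessary, we have $|g|<1$ on $D$. Hence $g$ is a Blaschke
product, of some degree $n-1\ge1$. After a rotation about the $t$-axis,
which multiplies $g$ by a unimodular constant, $g$ is as in
\eqref{eq:data}.

As $g$ is bounded near $p_1,\dots,p_N$, Fact \ref{fact:complete} shows
that $\omega$ has poles at these points. Elsewhere the metric is finite
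and positive. So $\omega$ has no other poles, and it vanishes exactly at
the poles of $g$, to twice their order. It thus has $2n-2$ zeros, and
therefore $2n$ poles $e^{\imag\alpha_j}$, counted with multiplicity.
Comparing divisors, we see that $\omega$ is a constant $c$ times the
form in \eqref{eq:data}. Then $\Phi=c\,h\nu\,ds$ along the circle. Since
$f\circ I=f$, the radial derivative of $f$ vanishes there, which means
that $c$ is real.

Conversely, take the data \eqref{eq:data}. By \eqref{eq:circle}, $\Phi$
is real along the circle. So its residues are real and $f$ is
single-valued, and $f\circ I=f$ by reflection. The metric is positive by
the location of the zeros of $\omega$, and complete because $\omega$ has
a pole at each end. Finally, $|g|=1$ exactly on the circle, where
$dg/(g^2\omega)=2\imag\tau'/h$ is non-zero and purely imaginary away
from the ends.
\end{proof}

\begin{thebibliography}{99}

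\bibitem{AF}
S. Akamine and H. Fujino,
{\it Duality of boundary value problems for minimal and maximal surfaces},
arXiv:1909.00975.

\bibitem{B}
A. Bernig,
{\it Hilbert geometry of polytopes},
Arch. Math. {\bf 92} (2009), 314--324.

\bibitem{C}
E. Calabi,
{\it Examples of Bernstein problems for some nonlinear equations},
Proc. Sympos. Pure Math. {\bf 15} (1970), 223--230.

\bibitem{CGS}
G. Craciun, L. Garc\'{\i}a-Puente and F. Sottile,
{\it Some geometrical aspects of control points for toric patches},
arXiv:0812.1275.

\bibitem{D}
P. Duren,
{\it Harmonic Mappings in the Plane},
Cambridge University Press, 2004.

\bibitem{FKKRUY}
S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and K. Yamada,
{\it Zero mean curvature entire graphs of mixed type in Lorentz-Minkowski
$3$-space},
Q. J. Math. {\bf 67} (2016), 801--837.
Statement numbers refer to arXiv:1511.07954.

\bibitem{FKKRSUYY}
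S. Fujimori, Y. W. Kim, S.-E. Koh, W. Rossman, H. Shin, M. Umehara,
K. Yamada and S.-D. Yang,
{\it Zero mean curvature surfaces in Lorentz-Minkowski $3$-space and
$2$-dimensional fluid mechanics},
Math. J. Okayama Univ. {\bf 57} (2015), 173--200.

\bibitem{H}
C.-W. Ho,
{\it A note on proper maps},
Proc. Amer. Math. Soc. {\bf 51} (1975), 237--241.

\bibitem{K}
O. Kobayashi,
{\it Maximal surfaces in the $3$-dimensional Minkowski space $L^3$},
Tokyo J. Math. {\bf 6} (1983), 297--309.

\bibitem{KU}
T. Komatsu and M. Umehara,
{\it Examples of entire zero-mean curvature graphs of mixed-type in
Lorentz-Minkowski space via Konderak's formulas},
arXiv:2505.21869.

\bibitem{O}
R. Osserman,
{\it A Survey of Minimal Surfaces},
2nd ed., Dover, 1986.

\bibitem{S}
T. Sheil-Small,
{\it On the Fourier series of a step function},
Michigan Math. J. {\bf 36} (1989), 459--475.

\bibitem{UY}
M. Umehara and K. Yamada,
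{\it Maximal surfaces with singularities in Minkowski space},
Hokkaido Math. J. {\bf 35} (2006), 13--40.

\end{thebibliography}
\end{document}
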